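# Uniqueness, and convergence to equilibrium for almost every load, in thermoviscoelastic adhesive contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetti, Bonfanti and Rossi proved that the cluster points of *approximable* solutions of Frémond's thermomechanical model of adhesive contact are stationary. We prove that weak solutions are unique, that trajectories are asymptotically compact in the endpoint norms, and that the limit temperature is positive and determined by the entropy. For the physical constraints we then prove that, for almost every constant load, every solution converges to a single equilibrium. At each prescribed entropy the convergence is exponential for almost every load. No analyticity, smallness or convexity of the energy is assumed. An example shows that convergence can fail under the original hypotheses.

## 1. Setting and results

### 1.1 The model

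Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain. Its boundary consists of a clamped part $\Gamma_1$ of positive area, a traction part $\Gamma_2$, and a flat contact part $\Gamma$, identified with a bounded smooth planar domain. Put
$$W=\{v\in H^1(\Omega)^3:\ v=0\text{ on }\Gamma_1\},\qquad V=H^1(\Omega)\times H^1(\Gamma),\qquad X=W\times H^1(\Gamma).$$
Unlabelled norms are those of $W$, $H^1(\Gamma)$, $X$ or their duals, and $\|\cdot\|_p$ is a Lebesgue norm. We use freely the trace embedding $H^1(\Omega)\subset L^4(\Gamma)$.

We regard pairs $Z=(Z_\Omega,Z_\Gamma)$ as functions on $\mathcal O=\Omega\sqcup\Gamma$, which has measure $M=|\Omega|+|\Gamma|$. We write $\bar Z$ for the mean over $\mathcal O$, and $[Z]=Z_\Omega|_\Gamma-Z_\Gamma$.

The unknowns are the temperatures $\Theta=(\theta,\theta_\Gamma)>0$, the displacement $u$ and the adhesion parameter $\chi$. Set $z=(u,\chi)$ and
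$$S=\ln\Theta-(\operatorname{div}u,\lambda(\chi)),\qquad q_\chi(\Theta,Z)=\int_{\mathcal O}\nabla\Theta\cdot\nabla Z+\int_\Gamma k(\chi)[\Theta][Z].$$
The system of [1] is, for all $Z\in V$ and $v\in W$,
$$\langle S_t,Z\rangle+q_\chi(\Theta,Z)=\int_\Omega hZ_\Omega,\tag{1}$$
$$\langle Bu_t+Au+\eta,v\rangle+\int_\Omega\theta\operatorname{div}v+\int_\Gamma\chi^+u\cdot v=\langle F,v\rangle,\tag{2}$$
$$\chi_t-\Delta\chi+\xi+\sigma'(\chi)+\lambda'(\chi)\theta_\Gamma+\tfrac12\zeta|u|^2=0\quad\text{on }\Gamma.\tag{3}$$
Here $\eta\in\partial\hat\alpha(u)$, $\xi\in\partial\hat\beta(\chi)$, $\zeta\in\partial(\cdot)^+(\chi)$, and $\chi$ satisfies the homogeneous Neumann condition. The constant-coefficient Lamé operator $A$ and the viscosity operator $B$ are bounded, symmetric and coercive from $W$ to $W'$.

We keep the hypotheses of [1].

* **(A1)** $\hat\alpha:W\to[0,\infty]$ is convex and lower semicontinuous, depends only on the trace on $\Gamma$, and $\hat\alpha(0)=0$. The function $\hat\beta:\mathbb R\to(-\infty,\infty]$ is proper, convex and lower semicontinuous.
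* **(A2)** $\sigma'$, $\lambda'$ and $k$ are Lipschitz, and $\inf k>0$.
* **(A3)** $\hat\beta(r)/r^2\to\infty$ as $|r|\to\infty$. On $(0,\infty)$ we have $F\in L^\infty(W')$, $F_t\in L^1(W')$, $h\in L^1(L^2(\Omega))$ and $h_t\in L^1(V')$.

Thus $F(t)$ has a limit $F_\infty$, and
$$\|F(t)-F_\infty\|+\|h(t)\|_{V'}\le\varrho(t):=\int_t^\infty\big(\|F_t\|+\|h_t\|_{V'}\big)\to0.$$

A *solution* satisfies (1)–(3) for a.e. $t$ and has, on bounded time intervals, the regularity required in [1]:
$$\Theta\in L^2(V)\cap L^\infty(L^1),\quad \ln\Theta\in L^\infty(L^2)\cap H^1(V'),\quad u\in H^1(W),$$
$$\chi\in L^2(H^2)\cap H^1(L^2),\quad \eta\in L^2(W'),\quad \xi\in L^2(L^2).$$
We take $\eta$ in $W'$ rather than in $H^{-1/2}(\Gamma)^3$. This can only enlarge the class of solutions, and the two readings agree when the trace map $W\to H^{1/2}(\Gamma)^3$ is onto. Existence is proved in [1, Theorem 2.1]. We use none of the estimates of that paper.

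Taking $Z=1$ in (1) shows that the total entropy has the limit
$$s=\int_{\mathcal O}S(0)+\int_0^\infty\!\!\int_\Omega h,\tag{4}$$
which does not depend on the load. Define $\mathsf d\in W'$ by $\langle\mathsf d,v\rangle=\int_\Omega\operatorname{div}v$, and put
$$T_s(z)=\exp\Big(\frac1M\Big(s+\langle\mathsf d,u\rangle+\int_\Gamma\lambda(\chi)\Big)\Big).$$
An *equilibrium for $(F,s)$* is a time-independent solution of (2)–(3) with $\theta=\theta_\Gamma=T_s(z)$.

### 1.2 Previous results

To my knowledge, the best long-time result for this system is [1, Theorem 2.2]. It applies to solutions produced by a particular double approximation. Their $\omega$-limit set is nonempty, compact and connected in $H^{1-\epsilon}\times H^{1-\epsilon}\times H^{1-\epsilon}\times H^{2-\epsilon}$ for $\epsilon>0$. It consists of stationary states with an undetermined constant temperature $\ge0$.

Convergence is proved there only for $\chi$, under sign conditions that force complete debonding [1, Corollary 2.1]. The authors state that they do not expect uniqueness. For the isothermal model, uniqueness and the structure of the $\omega$-limit set are treated in [2]. The later thermal papers [3, 4] prove existence for extended models.

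The usual route to convergence, the Łojasiewicz–Simon inequality [11], requires analyticity. Here the energy is nonconvex and contains two nonsmooth constraints, and $\sigma,\lambda$ are only $C^{1,1}$.

### 1.3 New results

Let $\mathcal X=V\times W\times H^2(\Gamma)$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) The triple $(\Theta,u,\chi)$ is uniquely determined by $F$, $h$ and the initial values. On bounded intervals this holds with (A3) replaced by $F\in L^2(W')$, $h\in L^2(V')$.*

*(b) For every solution, every sequence $t_n\to\infty$ has a subsequence along which $(\Theta,u,\chi)$ converges strongly in $\mathcal X$. The $\omega$-limit set is compact and connected in $\mathcal X$. It consists of equilibria for $(F_\infty,s)$, with $s$ given by (4). In particular, each limit temperature equals $T_s(z)>0$.*

*(c) If $\chi(t)$ converges weakly in $L^2(\Gamma)$, as it does in [1, Corollary 2.1], then the whole solution converges in $\mathcal X$.*

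For the main theorem we add:

* **(P)** $\operatorname{dom}\hat\beta\subset[0,\infty)$, and $\hat\alpha(v)$ depends only on the normal component $v\cdot\mathbf n$ on $\Gamma$.

This covers the physical constraints $0\le\chi\le1$ and $u\cdot\mathbf n\le0$.

Call a Borel probability measure $\mu$ on $W'$ *admissible* if there is a linear subspace $\mathcal Y\subset W'$ such that:

* translations by elements of $\mathcal Y$ preserve $\mu$-null sets;
* the closure of $\mathcal Y$ contains $C_c^\infty(O)^3$ for some nonempty open $O\subset\Omega$.

Call a set *negligible* if it is null for every admissible measure. Nondegenerate Gaussian measures on $W'$ or $L^2(\Omega)^3$ are admissible. So is the law of $F^0+\sum_jc_jg_jf_j$, where $F^0\in W'$ is arbitrary, the $g_j$ are independent standard normal variables, the $f_j\in C_c^\infty(O)^3$ have dense span in $L^2(O)^3$, and the $c_j>0$ decay rapidly. Hence any load almost surely avoids a negligible set after a small, smooth, random body force is added in an arbitrarily small ball.

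**Theorem 2.** *Assume (A1)–(A3) and (P). There are negligible sets $\mathcal N$ and $\mathcal N_s$ ($s\in\mathbb R$) in $W'$, determined by the geometry and the constitutive laws, with the following properties.*

*(a) Suppose that $F_\infty\notin\mathcal N$ and, for some $\gamma>0$,*
$$\|F(t)-F_\infty\|+\int_t^\infty\|h\|_{V'}=O(t^{-1-\gamma}).\tag{5}$$
*Then every solution, whatever its initial values, converges in $\mathcal X$ to a single equilibrium.*

*(b) Suppose that $F_\infty\notin\mathcal N_s$. Then the equilibria for $(F_\infty,s)$ are isolated, and finite in number if $\operatorname{dom}\hat\beta$ is bounded. Every solution with limit entropy $s$ converges in $\mathcal X$ to one of them, say $(T_*,z_*)$, without assumption (5). If $\varrho$ decays exponentially, then for some $C,c>0$ and all $t\ge1$,*
$$\|\Theta(t)-T_*\|_V+\|z(t)-z_*\|_X\le Ce^{-ct}.$$

All the decay conditions hold when $F$ is constant and $h=0$.

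**Theorem 3.** *Suppose $\bar\Gamma\cap\bar\Gamma_1=\emptyset$. There are data satisfying (A1)–(A3) and (P), with the physical constraints and a quadratic $\sigma$, for which the $\omega$-limit set of a solution is a nontrivial segment.*

So the exceptional set in Theorem 2(b) cannot be removed. The example has slowly converging data. I do not decide whether convergence can fail for a time-independent load in $\mathcal N$.

**Sources of the methods.** Uniqueness uses the dual-norm method for Stefan and phase-field problems, associated with Brezis, Damlamian and Kenmochi. Generic finiteness for smooth Fredholm problems goes back to Smale [12] and Foias–Temam [8]. Lipschitz parametrizations are used for generic convex problems in [7]. The passage from a gradient inequality to finite length is Łojasiewicz's; see [10] for forced equations. Theorem 2(a) is related in spirit to the one-dimensional-kernel theorem of Hale and Raugel [9].

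The main new steps are Lemmas 6–8 and the slicing argument in Section 5. They overcome the fact that the load acts on only one of the equations.

## 2. Energy and uniqueness

Put $w=\ln\Theta$. It is weakly continuous in $L^2(\mathcal O)$, and we define $\Theta(t)=e^{w(t)}$ for every $t$. The dissipation is
$$D=q_\chi(\Theta,\Theta)+\langle Bu_t,u_t\rangle+\|\chi_t\|_2^2.$$
By Poincaré's inequality and (A2),
$$c\|Z-\bar Z\|_V^2\le q_\chi(Z,Z)\le C(1+\|\chi\|_2)\|Z-\bar Z\|_V^2.\tag{6}$$

We first show that $J(t)=\int_{\mathcal O}\Theta(t)$ is locally absolutely continuous, with $J'=\langle w_t,\Theta\rangle$. By convexity, for a.e. $\tau$ and all $t$,
$$J(t)\ge J(\tau)+\langle w(t)-w(\tau),\Theta(\tau)\rangle.$$
Taking $t=\tau\pm\epsilon$ and passing to difference quotients gives the formula in distributions. So $J$ agrees a.e. with a locally absolutely continuous $J_0$. Weak lower semicontinuity gives $J\le J_0$ everywhere. Averaging the inequality over $\tau\in(t,t+\epsilon)$ gives $J\ge J_0$, because the error is at most $\|w_t\|_{L^2(t,t+\epsilon;V')}\|\Theta\|_{L^2(t,t+\epsilon;V)}\to0$.

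Define
$$\mathcal G(z)=\tfrac12\langle Au,u\rangle+\hat\alpha(u)+\int_\Gamma\Big(\tfrac12|\nabla\chi|^2+\hat\beta(\chi)+\sigma(\chi)+\tfrac12\chi^+|u|^2\Big)$$
and $\mathcal E=M\bar\Theta+\mathcal G(z)-\langle F_\infty,u\rangle$. Test (1)–(3) with $\Theta$, $u_t$, $\chi_t$. The convex chain rule [5, Lemme 3.3] and $\zeta\chi_t=(\chi^+)_t$ give
$$\mathcal E'+D=\int_\Omega h\theta+\langle F-F_\infty,u_t\rangle.\tag{7}$$

By (A3), for a suitable constant $C$, the function $\mathcal E_1=\mathcal E-\langle F-F_\infty,u\rangle+C$ dominates $c(1+\bar\Theta+\|z\|^2)$. By (6),
$$\mathcal E_1'+D=\int_\Omega h\theta-\langle F_t,u\rangle\le\tfrac12D+C\big(\|h\|_{V'}+\|h\|_{V'}^2+\|F_t\|\big)\mathcal E_1 .$$
Gronwall's lemma yields
$$\sup_{t\ge0}\big(\bar\Theta+\|z\|\big)+\int_0^\infty D<\infty.\tag{8}$$
Then $\mathcal E_1'$ is integrable, so $\mathcal E(t)$ has a finite limit $\mathcal E_\infty$.

From now on a tilde denotes the difference of two objects indexed by 1 and 2.

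**Lemma 4.** *For two solutions with data $(F_i,h_i)$, let $m$ be the mean of $\tilde S$. There is a locally absolutely continuous function $N$, comparable to $\|\tilde S-m\|_{V'}^2+\|\tilde u\|^2+\|\tilde\chi\|_2^2$, such that*
$$N'\le C(1+D_1+D_2)N+C\big(\|\tilde h\|_{V'}+\|\tilde F\|\big)\sqrt N+2M|m|\,|\bar\Theta_1-\bar\Theta_2|.\tag{9}$$
*The constants depend on the solutions only through bounds for $\bar\Theta_i$ and $\|z_i\|$.*

*Proof.* Let $Z(t)\in V$ have mean zero and solve $q_{\chi_1}(Z,\cdot)=\tilde S-m$. Set
$$N=q_{\chi_1}(Z,Z)+\langle B\tilde u,\tilde u\rangle+\|\tilde\chi\|_2^2.$$
Comparability follows from (6). Since $k(\chi_1)\in H^1(L^2)$, the form $q_{\chi_1}$ is of class $H^1$ in time in operator norm. Hence $Z\in H^1(V)$, and
$$\tfrac12\tfrac d{dt}q_{\chi_1}(Z,Z)=\langle\tilde S_t,Z\rangle-\tfrac12\int_\Gamma k(\chi_1)_t[Z]^2 .$$
The last term is at most $C\sqrt{D_1}N$. By (1),
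$$\langle\tilde S_t,Z\rangle=-\int_{\mathcal O}(\tilde S-m)\tilde\Theta-\int_\Gamma\big(k(\chi_1)-k(\chi_2)\big)[\Theta_2][Z]+\langle\tilde h,Z\rangle.$$
The middle term is at most $C\sqrt{D_2}N$. Put $\tilde\lambda=\lambda(\chi_1)-\lambda(\chi_2)$. Since the logarithm is increasing,
$$-\int_{\mathcal O}\tilde S\tilde\Theta\le\int_\Omega\tilde\theta\operatorname{div}\tilde u+\int_\Gamma\tilde\theta_\Gamma\tilde\lambda .$$

Test the differences of (2) and (3) with $\tilde u$ and $\tilde\chi$. Drop the nonnegative terms $\langle\tilde\eta,\tilde u\rangle$, $\tilde\xi\tilde\chi$ and $\tilde\zeta\tilde\chi|u_1|^2$. This gives
$$\tfrac12\tfrac d{dt}\langle B\tilde u,\tilde u\rangle\le-\int_\Omega\tilde\theta\operatorname{div}\tilde u+CN+\langle\tilde F,\tilde u\rangle,$$
$$\tfrac12\tfrac d{dt}\|\tilde\chi\|_2^2+\|\nabla\tilde\chi\|_2^2\le CN-\int_\Gamma\big(\lambda'(\chi_1)\theta_{\Gamma,1}-\lambda'(\chi_2)\theta_{\Gamma,2}\big)\tilde\chi .$$

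On adding, the divergence terms cancel. The terms containing $\lambda$ combine into
$$\int_\Gamma\theta_{\Gamma,1}\big(\tilde\lambda-\lambda'(\chi_1)\tilde\chi\big)-\int_\Gamma\theta_{\Gamma,2}\big(\tilde\lambda-\lambda'(\chi_2)\tilde\chi\big)\le C\big(1+\sqrt{D_1}+\sqrt{D_2}\big)\|\tilde\chi\|_4^2.$$
Now use $\|\tilde\chi\|_4^2\le C\|\tilde\chi\|_2\|\tilde\chi\|_{H^1}$ and Young's inequality. ∎

For equal data and initial values, $m=0$ and $N(0)=0$. Gronwall's lemma gives $\tilde S=\tilde u=\tilde\chi=0$, so $\Theta_1=\Theta_2$. On bounded intervals, the bounds used are part of the definition of a solution. This proves Theorem 1(a).

## 3. Compactness and the limit entropy

**Lemma 5.** *For a.e. $t\ge1$,*
$$D(t)\le C\int_{t-1}^tD+C\varrho(t-1)^2.\tag{10}$$

*Proof.* Apply Lemma 4 on $[t-1,t]$ to the solution and its translate in time by $\tau\in(0,1)$. Write $\varrho_0=\varrho(t-1)$. Then $|m|\le C\tau\varrho_0$ and $\int_{t-1}^t(\|\tilde h\|_{V'}+\|\tilde F\|)\le\tau\varrho_0$.

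Testing (1) with $\Theta$ gives $|\bar\Theta'|\le C(\varrho+\sqrt D+D)$. Since $\varrho$ is bounded,
$$\int_{t-1}^t|m|\,|\bar\Theta(\cdot+\tau)-\bar\Theta|\le C\tau^2\Big(\varrho_0^2+\int_{t-1}^{t+\tau}D\Big).$$
Apply Gronwall's lemma to (9) from $t'$ to $t$, and average over $t'\in(t-1,t)$:
$$\tau^{-2}N(t)\le C\int_{t-1}^t\tau^{-2}N+C\varrho_0^2+C\int_{t-1}^{t+\tau}D .$$

Put $D_*=\|(S-\bar S)_t\|_{V'}^2+\|u_t\|^2+\|\chi_t\|_2^2$. Letting $\tau\to0$ gives, for a.e. $t$,
$$D_*(t)\le C\int_{t-1}^t(D_*+D)+C\varrho_0^2.$$
Finally, (1) and (6) give $D_*\le C(D+\varrho^2)$ and $D\le C(D_*+\varrho^2)$. ∎

We use a standard fact (cf. [6]). If $\chi\in H^2(\Gamma)$ satisfies the Neumann condition, $\xi\in L^2(\Gamma)$, and $(\chi,\xi)$ takes values in a monotone graph, then
$$\int_\Gamma(-\Delta\chi)\,\xi\ge0.\tag{11}$$
For the minimal section this follows by Yosida approximation. Any other section differs from it only on countably many level sets of $\chi$, where $\Delta\chi=0$ a.e.

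By (2), (3), (8), (10) and (11), the following are essentially bounded on $[1,\infty)$: $\Theta$ in $V$, $\chi$ in $H^2$, $u_t$ in $W$, $\eta$ in $W'$, and $\chi_t,\xi$ in $L^2$.

The function $z$ is continuous in $X$. The function $\Theta$ is weakly continuous in $V$ on $[1,\infty)$, because $w$ is weakly continuous and the graph of $\exp$ is weak–strong closed in $L^2$. At exceptional times, redefine $u_t,\chi_t,\eta,\xi,\zeta$ as weak limits along nonexceptional times. Then (2), (3), (10) and these bounds hold for **every** $t\ge1$. In particular $D(t)\to0$.

The next lemma shows that no entropy is lost on small sets where the temperature is close to zero.

**Lemma 6.** *For all large $t$,*
$$|\bar\Theta(t)-T_s(z(t))|\le C\Big(D(t)+\int_t^\infty\|h\|_{V'}\Big).$$

*Proof.* By (4),
$$\bar w(t)=\ln T_s(z(t))-\frac1M\int_t^\infty\!\!\int_\Omega h.\tag{12}$$
Thus $\bar w$ is bounded, and Jensen's inequality gives $\bar\Theta\ge2c_0$ for some $c_0>0$.

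*Step 1: a lower bound for the potential of $w$.* Let $\mathcal R:V\to V'$ be the Riesz map, that is, $I-\Delta$ with Neumann conditions on each component. By the standard elliptic $L^\infty$ estimate, $\mathcal R^{-1}$ is bounded from $L^2(\mathcal O)$ to $L^\infty(\mathcal O)$. The same holds for Neumann data on $\partial\Omega$ in $L^4(\Gamma)$.

Put $U=\mathcal R^{-1}w$ and $\langle\mathcal B,Z\rangle=\int_\Gamma k(\chi)[\Theta][Z]$. Equation (1) reads
$$U_t=\bar\Theta-\Theta+g,\qquad g=\mathcal R^{-1}\big(\Theta-\bar\Theta+(h+\operatorname{div}u_t,\ \lambda'(\chi)\chi_t)-\mathcal B\big).$$
For $t\ge1$ we have $\|g\|_\infty\le C_0(\sqrt D+\|h\|_2)$. Choose $t_0\ge1$ so that $C_0\sqrt D\le c_0$ on $[t_0,\infty)$, and set
$$l(t)=\min\{\ln c_0,\ \operatorname{ess\,inf}U(t_0)\}-C_0\int_{t_0}^t\|h\|_2 .$$
Then $(U-l)_t\ge c_0-\Theta$ for a.e. $t\ge t_0$.

Let $P(t)$ be the projection in $V$ of $U-l$ onto the cone of nonnegative functions. Put $b=\mathcal RP-(w-l)\ge0$. This is an obstacle problem with $L^2$ right-hand side, so $P$ is in $H^2$ on each component. We have $b=0$ where $P>0$, and $b=l-w$ a.e. where $P=0$. Hence $b>0$ implies $w<l$, and so $\Theta<c_0$. Therefore
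$$\tfrac12\tfrac d{dt}\|U-l-P\|_V^2=-\int_{\mathcal O}b\,(U-l)_t\le0 .$$
The distance vanishes at $t_0$. So $U\ge l\ge-C$ for all $t\ge t_0$.

*Step 2: the cold set.* Put $v=(\ln c_0-w)^+=\ln c_0-w+(w-\ln c_0)^+$. The last summand is at most $\Theta/c_0$, so it is bounded in $L^2$. Step 1 gives $\mathcal R^{-1}v\le C$, whence
$$\|v\|_{V'}^2=\int_{\mathcal O} v\,\mathcal R^{-1}v\le C\|v\|_1 .$$
On the other hand,
$$c_0\|v\|_1\le\int_{\mathcal O} v(\bar\Theta-\Theta)\le C\|v\|_{V'}\sqrt D .$$
Thus $\|v\|_1\le CD$.

Treating $\Theta\ge c_0$ and $\Theta<c_0$ separately, we have pointwise
$$0\le\Theta/\bar\Theta-1-\ln(\Theta/\bar\Theta)\le C(\Theta-\bar\Theta)^2+v.$$
Integration gives $0\le\ln\bar\Theta-\bar w\le CD$. Combine this with (12). ∎

**Proof of Theorem 1(b).** Let $t_n\to\infty$, and index values at $t_n$ by $n$. Along a subsequence, $u_n\rightharpoonup u$ in $W$, $\chi_n\rightharpoonup\chi$ in $H^2$, $\xi_n\rightharpoonup\xi$ in $L^2$, and $\zeta_n\rightharpoonup^*\zeta$ in $L^\infty$. By (6) and Lemma 6, $\Theta_n\to T_s(u,\chi)$ in $V$.

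By (2) and compactness of the trace in $L^2(\Gamma)$, the sequence $Au_n+\eta_n$ converges strongly in $W'$. Since $A+\partial\hat\alpha$ is strongly monotone, $u_n\to u$ in $W$. Closedness of maximal monotone graphs shows that the limit is an equilibrium for $(F_\infty,s)$.

It remains to prove $\chi_n\to\chi$ in $H^2$. With $g=\frac12|u|^2$, equation (3) becomes
$$-\Delta\chi_n+\xi_n+\zeta_ng=f_n,\qquad f_n\to f\ \text{ in }L^2 .$$
Put $b_n=\xi_n-\xi+(\zeta_n-\zeta)g$, so that $b_n(\chi_n-\chi)\ge0$. Test the difference of the equations with approximations of $\operatorname{sgn}(\chi_n-\chi)$. Note also that $b_n=f_n-f$ a.e. on $\{\chi_n=\chi\}$. This gives $\|b_n\|_1\le\|f_n-f\|_1$, so $\Delta\chi_n\to\Delta\chi$ in $L^1$.

Testing with $\operatorname{sgn}(\xi_n)(|\xi_n|-R)^+$ and using (11) gives
$$\|(|\xi_n|-R)^+\|_2\le\|(|f_n|+g-R)^+\|_2\qquad(R>0).$$
So $|\xi_n|^2$ and $|\Delta\chi_n|^2$ are uniformly integrable. Vitali's theorem and elliptic regularity give convergence in $H^2$.

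It follows that the $\omega$-limit set is compact in $\mathcal X$. It is connected in $L^2(\mathcal O)\times X$, where the trajectory is continuous and precompact for $t\ge1$. The two topologies agree on this compact set. ∎

**Proof of Theorem 1(c).** Two limit points have the same $\chi$. Subtracting (2) and testing with $\tilde u$ gives $\langle A\tilde u,\tilde u\rangle+\tilde T\langle\mathsf d,\tilde u\rangle\le0$. For fixed $\chi$ and $s$, the temperature $T_s$ increases with $\langle\mathsf d,u\rangle$. So $\tilde u=0$, and then $\tilde T=0$. ∎

## 4. The stationary problem for almost every load

Assume (P). Then $\chi\ge0$, and we may take $\zeta=1$ in (3). Indeed, where $\chi=0$, subtracting $\frac12(1-\zeta)|u|^2$ from $\xi$ keeps it in $\partial\hat\beta(0)$.

The reduced energy $G_s=\mathcal G+MT_s$ on $X$ is the sum of the convex functional $\hat\alpha(u)+\int_\Gamma\hat\beta(\chi)$ and a $C^1$ functional whose derivative is Lipschitz on bounded sets. Let $\Lambda$ be the closed set of quadruples $(z,s,F,r)$ with $(F,r)\in\partial G_s(z)$. Explicitly,
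$$\begin{aligned}Au+\chi u+T_s(z)\mathsf d+\eta&=F&&\text{in }W',\\ -\Delta\chi+\xi+\sigma'(\chi)+T_s(z)\lambda'(\chi)+\tfrac12|u|^2&=r&&\text{in }H^1(\Gamma)',\end{aligned}\tag{13}$$
where $\eta,\xi$ are subgradients of the two convex terms and $\chi u$ acts by integration over $\Gamma$.

Call $z$ *critical for $(F,s)$* if $(z,s,F,0)\in\Lambda$. Equilibria are critical. Given $\pi\in X'$, call a critical point $z_*$ for $(F_*,s)$ **$\pi$-regular** if, for some $C$,
$$\|z-z_*\|\le C\big(\|F-F_*\|+\|r\|+|\pi(z-z_*)|\big)\tag{14}$$
for all $(z,s,F,r)\in\Lambda$ with $z$ near $z_*$. A $0$-regular critical point is isolated.

### 4.1 Local estimates

Fix a unit vector $\mathbf e$ tangent to $\Gamma$. Let $\mathcal T$ be the space of $\phi\in W$ whose trace on $\partial\Omega$ is $\psi\mathbf e$ for some $\psi\in C_c^\infty(\Gamma)$. Every such $\psi$ occurs. By the divergence theorem and (P),
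$$\langle\mathsf d,\phi\rangle=0,\qquad\langle\eta,\phi\rangle=0\qquad(\phi\in\mathcal T,\ \eta\in\partial\hat\alpha(u)).$$

Fix $(z_0,s_0)$ with $\chi_0\ge0$. Put $Lv=Av+\chi_0v$, $\ell(\psi)=\int_\Gamma\lambda'(\chi_0)\psi$ and $T_0=T_{s_0}(z_0)$. Take two elements of $\Lambda$ with
$$\|z_i-z_0\|+|s_i-s_0|<\delta\le1,\tag{15}$$
and write $T_i=T_{s_i}(z_i)$. With constants independent of $\delta$ and of $\phi\in\mathcal T$, we have
$$\|\tilde u-\phi\|\le C\|\tilde F-L\phi-\tilde\chi u_0-\tilde T\mathsf d\|+C\delta\|\tilde z\|,\tag{16}$$
$$\|\nabla\tilde\chi\|_2^2-\kappa\|\tilde\chi\|_2^2+\tilde T\ell(\tilde\chi)+\int_\Gamma(u_0\cdot\tilde u)\tilde\chi\le\big(\|\tilde r\|+C\delta\|\tilde z\|\big)\|\tilde\chi\|,\tag{17}$$
$$\Big|\tilde T-\frac{T_0}M\big(\langle\mathsf d,\tilde u\rangle+\ell(\tilde\chi)\big)\Big|\le C\big(\delta\|\tilde z\|+|\tilde s|\big).\tag{18}$$

For (16), test the difference of the first equations in (13) with $\tilde u-\phi$. The operator $L$ is coercive, $\langle\tilde\eta,\tilde u-\phi\rangle\ge0$, and $\chi_1u_1-\chi_2u_2=\chi_0\tilde u+\tilde\chi u_0+O(\delta\|\tilde z\|)$ in $W'$.

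For (17), test the difference of the second equations with $\tilde\chi$. Take for $\kappa$ an upper bound of $\operatorname{Lip}\sigma'+T_1\operatorname{Lip}\lambda'$. Estimate (18) is Taylor's formula.

In the next two lemmas, $\mathcal Y$ is any dense linear subspace of $W'$.

**Lemma 7.** *Suppose $u_0\cdot\mathbf e\ne0$ a.e. on $\Gamma$. There are $\delta>0$ and a bounded finite-rank operator $K:X\to\mathcal Y$ such that, under (15),*
$$\|\tilde z\|\le C\big(\|\tilde F-K\tilde z\|+\|\tilde r\|+|\tilde s|\big).\tag{19}$$

*Proof.* Put $g=u_0\cdot\mathbf e\in L^4(\Gamma)$. For $R$ large,
$$\|\nabla\psi\|_2^2-\kappa\|\psi\|_2^2+R\int_\Gamma|g|\psi^2\ge\tfrac12\|\psi\|^2\qquad(\psi\in H^1(\Gamma)).$$
Otherwise there are $\psi_n$, bounded in $H^1$, with $\|\psi_n\|_2=1$ and $\int|g|\psi_n^2\to0$. A strong $L^4$ limit point would have $L^2$ norm one and vanish a.e.

The operator $\psi\mapsto R\operatorname{sgn}(g)\psi$ is compact from $H^1(\Gamma)$ to $L^2(\Gamma)$. Approximate it in norm by a finite-rank operator into $C_c^\infty(\Gamma)$, and lift a basis of the range to $\mathcal T$. We obtain a bounded finite-rank $P:H^1(\Gamma)\to\mathcal T$ with
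$$\|\nabla\psi\|_2^2-\kappa\|\psi\|_2^2+\int_\Gamma(u_0\cdot P\psi)\psi\ge\tfrac14\|\psi\|^2 .\tag{20}$$

Define the compact operator $K_0:X\to W'$ by
$$K_0(v,\psi)=LP\psi+\psi u_0+\frac{T_0}M\big(\langle\mathsf d,v\rangle+\ell(\psi)\big)\mathsf d .$$
Put $v=\tilde u-P\tilde\chi$ and $a=\|\tilde F-K_0\tilde z\|+\|\tilde r\|+|\tilde s|+\delta\|\tilde z\|$. By (16) with $\phi=P\tilde\chi$, and by (18), $\|v\|\le Ca$.

Since $\langle\mathsf d,\tilde u\rangle=\langle\mathsf d,v\rangle$, (18) also gives $\tilde T\ell(\tilde\chi)\ge-Ca\|\tilde\chi\|$. Then (17) and (20) give $\|\tilde\chi\|\le Ca$, so $\|\tilde z\|\le Ca$.

For small $\delta$ this is (19) with $K_0$ in place of $K$. The inequality persists for any finite-rank $K:X\to\mathcal Y$ close enough to $K_0$ in norm. ∎

We next show that the hypothesis of Lemma 7 fails only for exceptional loads. The measurable subsets of $\Gamma$, modulo null sets, form a Polish space with metric $|E\triangle E'|$. Consider the Borel set
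$$\Sigma=\{(z,s,F,E):\ (z,s,F,0)\in\Lambda,\ |E|>0,\ u\cdot\mathbf e=0\text{ a.e. on }E\}.$$

**Lemma 8.** *Every point of $\Sigma$ has a relatively open neighbourhood $\mathcal U$ and a finite-dimensional subspace $Y\subset\mathcal Y$ with this property: the loads $F$ occurring in $\mathcal U$ meet every translate of $Y$ in a Lebesgue-null set.*

*Proof.* Let the point be $(z_0,s_0,F_0,E_0)$. Define $\mathcal U$ by (15) and $|E\triangle E_0|<\delta$, and take two of its elements. Write $\|\cdot\|_\Gamma$ for the $L^2(\Gamma)$ norm of a trace.

Given $\epsilon>0$, choose $m$ so that the projection $\Pi_m$ onto the first $m$ Neumann eigenfunctions satisfies $\|\psi\|_2\le\|\Pi_m\psi\|_2+\epsilon\|\psi\|$. Put $p=(\Pi_m\chi,T_s(z))\in\mathbb R^{m+1}$. From (17),
$$\|\tilde\chi\|\le C\big(\|\tilde\chi\|_2+|\tilde T|+\|\tilde u\|_\Gamma+\delta\|\tilde z\|\big).$$
For small $\epsilon$ and $\delta$, this gives $\|\tilde\chi\|\le C(|\tilde p|+\|\tilde u\|_\Gamma+\delta\|\tilde u\|)$. Since $\|\tilde\chi u_0\|_{W'}\le C\|\tilde\chi\|_2$, (16) yields
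$$\|\tilde u-\phi\|\le C\big(\|\tilde F-L\phi\|+|\tilde p|+\epsilon\|\tilde u\|_\Gamma+\delta\|\tilde u\|\big).$$
Write $\tilde u=\phi+(\tilde u-\phi)$ and absorb. For every $\phi\in\mathcal T$ we obtain
$$\|\tilde u-\phi\|_\Gamma\le C_1\big(\|\tilde F-L\phi\|+|\tilde p|+\epsilon\|\phi\|_\Gamma+\delta\|\phi\|\big).\tag{21}$$
The constant $C_1$ is independent of $\phi$ and of all small $\epsilon,\delta$. Fix $\epsilon$ with $C_1\epsilon\le\frac18$. This fixes $m$.

Approximate $m+2$ orthonormal functions in $L^2(E_0)$ by functions in $C_c^\infty(\Gamma)$, and lift them to $\mathcal T$. They span a space $\mathcal T_0$ of dimension $m+2$ on which $\|\cdot\|_\Gamma$ is a norm and $\|\phi\|_{L^2(E_0)}\ge\frac34\|\phi\|_\Gamma$. By finite dimensionality, we can now shrink $\delta$ so that
$$\|\phi\|_{L^2(E_1\cap E_2)}\ge\tfrac12\|\phi\|_\Gamma,\qquad C_1\delta\|\phi\|\le\tfrac18\|\phi\|_\Gamma\qquad(\phi\in\mathcal T_0).$$
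On $E_1\cap E_2$ we have $\tilde u\cdot\mathbf e=0$, so $|\phi|\le|\tilde u-\phi|$ there. Hence (21) gives
$$\tfrac14\|\phi\|_\Gamma\le C_1\big(\|\tilde F-L\phi\|+|\tilde p|\big)\qquad(\phi\in\mathcal T_0).$$

Choose an injective linear $L':\mathcal T_0\to\mathcal Y$ with $C_1\|(L-L')\phi\|\le\frac18\|\phi\|_\Gamma$, and set $Y=L'\mathcal T_0$. If $\tilde F=L'\phi\in Y$, it follows that $\|\tilde F\|\le C|\tilde p|$.

So the loads in any translate of $Y$ form a Lipschitz image of a subset of $\mathbb R^{m+1}$. This is a null set, since $\dim Y=m+2$. ∎

### 4.2 The exceptional sets

Let $(\psi_j)$ be an orthonormal basis of $L^2(\Gamma)$, and put $\pi_jz=\int_\Gamma\chi\psi_j$. Define:

* $\mathcal N_s$: the loads $F$ for which some critical point for $(F,s)$ is not $0$-regular.
* $\mathcal M_j$: the pairs $(F,c)\in W'\times\mathbb R$ such that, for some $s$, some critical point $z$ for $(F,s)$ has $\pi_jz=c$ and is not $\pi_j$-regular.
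* $\mathcal N$: the loads $F$ for which $\{c:(F,c)\in\mathcal M_j\}$ has positive measure for some $j$.

The sets $\mathcal N_s$ and $\mathcal M_j$, and their localized versions below, arise from Borel sets by projections and countable intersections. They are therefore Suslin sets, hence universally measurable, and Fubini's theorem applies to them.

**Proposition 9.** *The sets $\mathcal N_s$ and $\mathcal N$ are negligible.*

*Proof.* Let $\mu$ be admissible. Suppose first that its subspace $\mathcal Y$ is dense.

*Step 1: a criterion.* Let a Suslin set $\mathcal A$ meet every translate of a finite-dimensional $Y\subset\mathcal Y$ in a null set. Then $\int_Y\mu(\mathcal A-y)\,dy=0$. So some translate $\mathcal A-y$ is $\mu$-null, and hence $\mu(\mathcal A)=0$. The same argument applies to subsets of $W'\times\mathbb R$, translates of $Y\times\mathbb R$, and the measure $\mu\otimes dc$.

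Cover $\Sigma$ by countably many neighbourhoods from Lemma 8. It follows that, for $\mu$-a.e. $F$, every critical point for every $s$ has $u\cdot\mathbf e\ne0$ a.e.

The pairs $(z,s)$ with $\chi\ge0$ and $u\cdot\mathbf e\ne0$ a.e. are covered by countably many balls (15) from Lemma 7. It suffices to treat the critical points in one such ball.

*Step 2: reduction to finite dimension.* Let $Y\subset\mathcal Y$ be a nonzero finite-dimensional space containing the range of $K$, and let $\pi=\pi_j$. By (19), the map
$$\Xi:(F-Kz,\ r,\ s)\longmapsto(Kz,\ \pi z)\in Y\times\mathbb R$$
is well defined and Lipschitz as $(z,s,F,r)$ ranges over the part of $\Lambda$ above the ball. Extend it componentwise to a Lipschitz map on $X'\times\mathbb R$.

Fix $F'\in W'$, and define a Lipschitz map of $Y\times\mathbb R$ into itself by
$$\Phi(p,s)=(p,0)+\Xi(F'+p,0,s).$$
Let $F_*=F'+y$ with $y\in Y$. For $(z,s,F,r)\in\Lambda$ above the ball,
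$$\Phi(y-Kz,s)-(y,\pi z)=\Xi(F_*-Kz,0,s)-\Xi(F-Kz,r,s).$$
Therefore
$$|\Phi(y-Kz,s)-(y,\pi z)|\le C\big(\|F-F_*\|+\|r\|\big).\tag{22}$$

By Rademacher's theorem and the area formula, almost every $(y,c)$ is a regular value of $\Phi$: at every preimage, $\Phi$ is differentiable with invertible derivative. Take such a $(y,c)$. Let $z_*$ be critical for $(F_*,s)$, with $(z_*,s)$ in the ball and $\pi z_*=c$.

By (22), $\Phi(y-Kz_*,s)=(y,c)$. Invertibility of the derivative there gives, for $z$ near $z_*$,
$$\|K(z-z_*)\|\le C|\Phi(y-Kz,s)-(y,c)|\le C\big(\|F-F_*\|+\|r\|+|\pi(z-z_*)|\big).$$
With (19) this proves (14). By Step 1, $(\mu\otimes dc)(\mathcal M_j)=0$.

For fixed $s$, apply the same argument to the $Y$-component of $\Phi(\cdot,s)$, a Lipschitz map from $Y$ to $Y$. For a.e. $y$ it gives (14) without the term in $\pi$. Hence $\mu(\mathcal N_s)=0$.

*Step 3: general admissible measures.* For $v\in H_0^1(\Omega)^3$, the translation $(u,F)\mapsto(u+v,F+Av)$ preserves $\Lambda$ and each $\pi_j$. So $\mathcal N_s$ and $\mathcal M_j$ are invariant under translation of $F$ by $\mathcal Y_0=AH_0^1(\Omega)^3$.

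The space $\mathcal Y+\mathcal Y_0$ is dense in $W'$. Indeed, an element of $W$ annihilating it solves the homogeneous Lamé system, so it is real analytic in $\Omega$. It also vanishes on $O$, so it is zero.

Let $\nu$ be a nondegenerate Gaussian measure on $\mathcal Y_0$. The null sets of $\mu*\nu$ are preserved by the sum of $\mathcal Y$ and the Cameron–Martin space of $\nu$. This sum is dense, so Steps 1–2 apply to $\mu*\nu$. By the invariance, replacing $\mu*\nu$ with $\mu$ does not change the measures of $\mathcal N_s$ and $\mathcal M_j$. Fubini's theorem finally gives $\mu(\mathcal N)=0$. ∎

## 5. Proof of Theorem 2

Fix a solution with limit entropy $s$. Let $\omega\subset X$ be the set of cluster points of $z(t)$. By (2) and (3), for $t\ge1$ we have $(z(t),s,F^\sharp(t),r(t))\in\Lambda$, where
$$\langle F^\sharp,v\rangle=\langle F-Bu_t,v\rangle-\int_\Omega\big(\theta-T_s(z)\big)\operatorname{div}v,\qquad r=-\chi_t-\lambda'(\chi)\big(\theta_\Gamma-T_s(z)\big).$$
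Put
$$\rho=\|F^\sharp-F_\infty\|+\|r\|,\qquad Q(t)=\int_t^\infty D,$$
$$\varepsilon(t)=\|F(t)-F_\infty\|+\int_t^\infty\big(\|h\|_{V'}+\|F-F_\infty\|^2\big).$$
We use $\varepsilon$ only when (5) holds, and then $\varepsilon=O(t^{-1-\gamma})$. By Lemma 6, for large $t$,
$$\rho\le C(\sqrt D+\varepsilon).\tag{23}$$

**Lemma 10.** *Assume (5). For every $a>0$ there is $C_a$ with the following property. If $t$ is large and $\|z(t)-z_*\|\le a\rho(t)$ for some $z_*\in\omega$, then*
$$Q(t)\le C_a\big(D(t)+\varepsilon(t)\big).$$

*Proof.* Put $G(z)=G_s(z)-\langle F_\infty,u\rangle$. Then $\mathcal E=G(z)+M(\bar\Theta-T_s(z))$. By lower semicontinuity and Lemma 6, $G(z_*)\le\mathcal E_\infty$.

Since $G$ is a convex functional plus one that is $C^{1,1}$ on bounded sets,
$$G(z(t))-G(z_*)\le\rho(t)\|z(t)-z_*\|+C\|z(t)-z_*\|^2.$$
By (23) and Lemma 6, $\mathcal E(t)-\mathcal E_\infty\le C_a(D(t)+\varepsilon(t))$. Integrating (7) and using Young's inequality gives
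$$Q(t)\le\mathcal E(t)-\mathcal E_\infty+\tfrac12Q(t)+C\varepsilon(t).\qquad∎$$

**Proof of Theorem 2(b).** Every critical point for $(F_\infty,s)$ is $0$-regular, hence isolated. Since $\omega$ is connected, $\omega=\{z_*\}$. Theorem 1(b) gives convergence in $\mathcal X$.

By (14), $\|z(t)-z_*\|\le C\rho(t)$ for large $t$. If $\varrho$ decays exponentially, so does $\varepsilon$, and Lemma 10 gives $Q\le C(-Q'+\varepsilon)$. Hence $Q$ decays exponentially. So do $D$, by (10), and $\rho$, by (23). The stated estimate now follows from (14), (6) and Lemma 6.

Finally let $\operatorname{dom}\hat\beta$ be bounded, and consider the equilibria for $(F_\infty,s)$. The function $xe^{x/M}$ is bounded below, so $T_s(z)\langle\mathsf d,u\rangle\ge-C$. Testing (2) with $u$ therefore bounds $u$ in $W$. This bounds $T_s(z)$, and (11) then bounds $\chi$ in $H^2$ and $\xi$ in $L^2$. The argument for Theorem 1(b) shows that the set of equilibria is compact. Being discrete, it is finite. ∎

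**Proof of Theorem 2(a).** Here $s$ is arbitrary, so the equilibria need not be isolated. Define
$$I_n=\{t\ge n:\ Q(t)\le n(D(t)+\varepsilon(t))\}.$$

*Step 1: $\int_{I_n}\sqrt D<\infty$ for every $n$.* We may ignore the set where $Q=0$, since $D=0$ a.e. there.

On the part of $I_n$ where $D>\varepsilon$, we have $\sqrt D\le\sqrt{2n}\,D/\sqrt Q$. This is integrable because $Q'=-D$.

On the remaining part $I_n'$, we have $Q\le2n\varepsilon$. By Cauchy–Schwarz,
$$\int_{I_n'\cap[2^i,2^{i+1}]}\sqrt D\le2^{i/2}\sup_{I_n'\cap[2^i,2^{i+1}]}\sqrt Q\le C_n2^{-i\gamma/2},$$
which is summable in $i$.

*Step 2: $f(t)=\pi_jz(t)$ converges for every $j$.* Since $|f'|\le\sqrt D$, Step 1 and the one-dimensional area formula give
$$\int_{\mathbb R}\#\{t\in I_n:\ f(t)=c\}\,dc=\int_{I_n}|f'|<\infty .$$
Suppose $\liminf f<\limsup f$. Since $F_\infty\notin\mathcal N$, we can choose $c$ strictly between them such that $(F_\infty,c)\notin\mathcal M_j$ and $f^{-1}(c)\cap I_n$ is finite for every $n$.

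By continuity there are $t_i\to\infty$ with $f(t_i)=c$. Along a subsequence, $z(t_i)\to z_*\in\omega$, and $\pi_jz_*=c$. By the choice of $c$, the point $z_*$ is $\pi_j$-regular.

Since $\pi_j(z(t_i)-z_*)=0$, (14) gives $\|z(t_i)-z_*\|\le a\rho(t_i)$ for some $a$ and all large $i$. By Lemma 10, all large $t_i$ lie in a single $I_n$. This contradicts the finiteness of $f^{-1}(c)\cap I_n$.

Thus $\chi(t)$ converges weakly in $L^2(\Gamma)$, and Theorem 1(c) completes the proof. ∎

## 6. Proof of Theorem 3

Let $\psi$ be a Neumann eigenfunction on $\Gamma$, with $-\Delta\psi=\nu\psi$, $\nu>0$ and $\|\psi\|_\infty=1$. Extend it smoothly to $\bar\Omega$ with $|\psi|\le2$. Choose $\varphi\in C^\infty(\bar\Omega)$ equal to $1$ on $\Gamma$ and to $0$ on $\Gamma_1$.

Let $\hat\beta$ and $\hat\alpha$ be the indicator functions of $[0,1]$ and of $\{u\cdot\mathbf n\le0\text{ on }\Gamma\}$. Take $k=1$, $\lambda=0$ and $\sigma(r)=-\frac\nu2(r-\frac12)^2$. With $\tau=t+8/\nu$, set
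$$\Theta=1,\qquad \chi=\frac12+\frac14\psi\sin\ln\tau+\frac1{\nu\tau},$$
$$u=\varphi\,\Big[\frac2\tau\Big(1+\frac1{\nu\tau}-\frac14\psi\cos\ln\tau\Big)\Big]^{1/2}\mathbf e .$$
Then $\frac14\le\chi\le\frac78$ and $u\cdot\mathbf n=0$ on $\Gamma$. Moreover, on $\Gamma$,
$$\chi_t-\Delta\chi+\sigma'(\chi)=\frac{\psi\cos\ln\tau}{4\tau}-\frac1{\nu\tau^2}-\frac1\tau=-\frac12|u|^2.$$
So (3) holds with $\xi=0$ and $\zeta=1$. Equations (1) and (2) hold with $\eta=0$ and
$$h=-\operatorname{div}u_t,\qquad F=Bu_t+Au+\chi u+\mathsf d.$$

The inner bracket in $u$ is at least $\frac12$. Hence $\|\partial_t^iu\|_{C^1(\bar\Omega)}=O(\tau^{-1/2-i})$ for $i=0,1,2$. So $h$, $h_t$ and $F_t$ are $O(\tau^{-3/2})$ in the required norms, and (A3) holds.

The $\omega$-limit set is the segment
$$\{\Theta=1,\ u=0,\ \chi=\tfrac12+c\psi:\ |c|\le\tfrac14\}.\qquad∎$$
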